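\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ot}{\otimes}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title{Hecke relations, Yang--Baxter integrability and conserved charges for interacting particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Povolotsky, Pyatov, Tribe, Westbury and Zaboronski classified the idempotent two-site Markov generators on $\{0,1\}^\Z$ that obey the Hecke relations, under an Ansatz which forbids certain reactions. We obtain the full classification, with no Ansatz and no computer algebra. We also prove that, in any dimension, a two-site idempotent comes from a regular difference-form solution of the Yang--Baxter equation only if it obeys the Hecke relations. We then drop idempotency. Outside an explicit set of codimension four, we find all nearest-neighbour generators on $\{0,1\}^\Z$ with a non-trivial local conserved charge of any range. They form five families, each carrying a Markov duality. Four have infinitely many charges. The fifth contains, for every $k\ge3$, a generator whose only non-trivial charges have ranges $2$ and $k$.
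\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Algebraic structure and solvability}
A nearest-neighbour particle system on $\{0,1\}^\Z$ has a generator $L=\sum_n q_n$, where $q_n$ is a fixed $4\times4$ rate matrix $q$ acting at the sites $n,n+1$. For exclusion processes, voter models and annihilating or coalescing walks, time can be scaled so that $\sigma=q+I$ satisfies the Hecke relations
\begin{gather}
\sigma^2=\sigma,\label{quad}\\
\sigma_1\sigma_2\sigma_1-Q\sigma_1=\sigma_2\sigma_1\sigma_2-Q\sigma_2\label{braid}
\end{gather}
for a scalar $Q$. These relations lead to Markov dualities, to solutions of the Yang--Baxter equation, and to local operators commuting with $L$. Three questions arise. Which generators satisfy the relations? Is (\ref{braid}) necessary for an idempotent generator to be integrable? Which generators are integrable if (\ref{quad}) is dropped too?

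\subsection{Literature review}
Hecke algebras entered the theory of reaction-diffusion processes in \cite{ADHR}. Stochastic systems related to an XXZ chain by a site-wise change of basis were classified in \cite{HOS}.

The work closest to ours is \cite{PPTWZ}, which contains two classifications. The first lists the stochastic solutions of (\ref{quad}) with reflection symmetry. The second lists eleven families of stochastic solutions of (\ref{quad}) and (\ref{braid}), assuming that either both moves $00\to10,01$ or both moves $10,01\to00$ are absent. That paper also finds the solutions of rank one, and leaves the general problem open.

Without positivity constraints, $4\times4$ solutions of the Yang--Baxter equation have been classified up to equivalences that include changes of basis, in the constant case \cite{Hiet} and in the regular case \cite{LPR,CL}. Jones \cite{Jones} showed that the Hecke relations produce a regular solution. Reshetikhin's condition \cite{KS} is necessary for a regular solution of difference form, and its sufficiency is treated in \cite{SSI}. We know of no earlier converse to Jones's construction for general idempotents.

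Rigorous proofs that a chain has no local charges began with Shiraishi \cite{Shi}. Chiba \cite{Chiba} treated the mixed-field Ising chain, and Hermitian reflection-symmetric spin-$\frac12$ chains were classified in \cite{SCS}. Hokkyo \cite{Hok} showed, under non-degeneracy hypotheses, how to reduce charges of any range to a three-site problem. Section \ref{s:red} adapts his method. Following \cite{GM}, it has been expected that a chain has charges of all ranges $k\ge3$ or of none. This fails for non-Hermitian bosonic chains \cite{SS}, and that paper asks whether it can fail for spin chains.

\subsection{Aims of the present paper and its organisation}
Theorem \ref{T:hecke} answers the first question and so completes the classification of \cite{PPTWZ}. Theorem \ref{T:conv} answers the second, for difference-form $R$-matrices and any number of states per site.

Theorem \ref{T:charge} answers the third in terms of local charges. It is complete except on a six-dimensional subset of the ten-dimensional cone of generators. On that subset we treat only charges of the form produced by an $R$-matrix, and an example shows that other charges can occur there. Markov generators include triangular operators with no Hermitian counterpart, and these give two-state counterexamples to the all-or-nothing rule.

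\textbf{Organisation of the paper.} Section \ref{s:not} fixes notation and Section \ref{s:class} states the classifications. Section \ref{s:mod} discusses the models. The theorems are proved in Section \ref{s:proof}.

\section{Tensor notation}\label{s:not}
Let $V=\R^2$ be the space of functions on $\{0,1\}$, written as columns $(g(1),g(0))^T$, and let $v=(1,1)^T$. We omit $\ot$ between vectors. Pairs of sites have states $11,10,01,00$, in this order. A \emph{rate matrix} $q\in\mathrm{End}(V\ot V)$ has non-negative off-diagonal entries and zero row sums. Let $\rho$ exchange the two sites and let $\tau$ exchange particles with holes.

For an operator $A$ on consecutive sites, $A_n$ is its copy starting at site $n$, and $\Sigma(A)=\sum_nA_n$. A \emph{generator} is an operator $L=\Sigma(q)$ with $q$ a rate matrix.

Let $\g$ be the traceless operators on $V$, with the form $\langle x,y\rangle=\frac12\mathrm{tr}\,xy$. Put
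\[
\cO_1=\g,\qquad \cO_k=\g\ot\mathrm{End}(V)^{\ot(k-2)}\ot\g\quad(k\ge2).
\]
Modulo constants, every $\Sigma(A)$ equals $\Sigma(J)$ for a unique $J\in\bigoplus_k\cO_k$, and we identify it with $J$. Its \emph{range} is the largest $k$ for which $J$ has a non-zero component in $\cO_k$. Commutators of such sums are computed term by term. A \emph{charge} of $L$ is a $J$ with $[L,J]=0$, or equivalently one that commutes with $L$ on all large rings.

In this notation
\[
L=K+f,\qquad K\in\g\ot\g,\quad f\in\g .
\]
We call $L$ \emph{one-sided} if $K=a\ot b$ with $a,b$ linearly independent. A reflection-symmetric generator is never one-sided.

Finally, a non-constant $w\in V$ determines operators $N,E,F,H$ by
\[
Nv=0,\ Nw=w;\qquad Ev=0,\ Ew=v;\qquad Fv=w,\ Fw=0;\qquad H=I-2N .
\]
Then $H,E,F$ is a basis of $\g$, and $E$ is always a multiple of $\sm{1&-1\\1&-1}$. The Pauli matrices are $X,Y,Z$.

\section{Classifications of generators}\label{s:class}

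\subsection{Generators built out of projectors}
The symmetry assumption in the first classification of \cite{PPTWZ} can be removed by the classical description of stochastic idempotents \cite{Doob}.

\begin{proposition}\label{P:doob}
The matrix $\sigma$ is idempotent with $\sigma-I$ a rate matrix if and only if
\[
\sigma(\xi,\cdot)=\sum_{i=1}^m h_i(\xi)\mu_i,
\]
where the $\mu_i$ are probability measures with disjoint supports, $h_i\ge0$, $\sum_i h_i=1$, and $h_i=1$ on the support of $\mu_i$. Here $m$ is the rank of $\sigma$.
\end{proposition}
\begin{proof}
If $\sigma^2=\sigma$, then $e^{t(\sigma-I)}=\sigma+e^{-t}(I-\sigma)\to\sigma$. The limit of a finite Markov chain has the stated form: the $\mu_i$ are the stationary laws of the closed classes and the $h_i$ are the absorption probabilities. The converse is immediate.
\end{proof}

The next theorem is a converse to Baxterisation. It needs no positivity, and $R(u)$ is not assumed to be a function of $\sigma$.

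\begin{theorem}\label{T:conv}
Let $V$ be a real or complex vector space of any finite dimension, and let $\sigma\in\mathrm{End}(V\ot V)$ be idempotent. The following are equivalent.
\begin{enumerate}
\item[(i)] Some formal power series $R(u)=I+u\sigma+O(u^2)$ satisfies
\[
R_1(u)R_2(u+u')R_1(u')=R_2(u')R_1(u+u')R_2(u).
\]
\item[(ii)] Reshetikhin's condition holds: $[\sigma_1+\sigma_2,[\sigma_1,\sigma_2]]=2(W_2-W_1)$ for some $W\in\mathrm{End}(V\ot V)$.
\item[(iii)] Relation (\ref{braid}) holds for some scalar $Q$.
\end{enumerate}
\end{theorem}

\subsection{Generators built using the braid relation}
We return to $V=\R^2$. For $t\in[0,1]$ let $\Pi_t=\sm{t&1-t\\t&1-t}$.

\begin{theorem}\label{T:hecke}
Let $\sigma\ne I$ be idempotent, with $\sigma-I$ a rate matrix. Then $\sigma$ satisfies the equivalent conditions of Theorem \ref{T:conv} if and only if, up to conjugation by $\rho$, $\tau$ or $\rho\tau$, it is one of
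\begin{align*}
&\mathrm{[ASEP]}\ \sm{1&0&0&0\\0&l&r&0\\0&l&r&0\\0&0&0&1}
&&\mathrm{[ACRW]}\ \sm{0&l(1-t)&r(1-t)&t\\0&l&r&0\\0&l&r&0\\0&0&0&1}\\
&\mathrm{[AVM]}\ \sm{1&0&0&0\\r&0&0&l\\l&0&0&r\\0&0&0&1}
&&\mathrm{[CSRWB]}\ \sm{1-2\theta&\theta&\theta&0\\1-2\theta&\theta&\theta&0\\1-2\theta&\theta&\theta&0\\0&0&0&1}\\
&\mathrm{[AAVM]}\ \sm{0&l&r&0\\0&1&0&0\\0&0&1&0\\0&r&l&0}
&&\mathrm{[ASRWPI]}\ \tfrac12\sm{1-2\theta&0&0&1+2\theta\\0&1&1&0\\0&1&1&0\\1-2\theta&0&0&1+2\theta}\\
&\mathrm{[BVM]}\ \sm{1&0&0&0\\t&0&0&1-t\\t&0&0&1-t\\0&0&0&1}
&&\mathrm{[DM]}\ \tfrac12\sm{1&0&0&1\\0&2&0&0\\0&0&2&0\\1&0&0&1}\\
&\mathrm{[EM1]}\ \sm{1&0&0&0\\0&1&0&0\\0&0&0&1\\0&0&0&1}
&&\mathrm{[RM]}\ \ \Pi_t\ot\Pi_t\qquad\quad \mathrm{[IF]}\ \ I\ot\Pi_t
\end{align*}
where $r,l\ge0$, $r+l=1$, $t\in[0,1]$ and $\theta\in[0,\frac12]$.
\end{theorem}

The labels follow \cite{PPTWZ}, except for [IF], which stands for independent flips. The Ansatz of that paper therefore misses exactly the members of [RM] and [IF] with $0<t<1$. The former are the rank one solutions found there separately.

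\subsection{Generators with a conserved charge}
Now let $q$ be any rate matrix. Consider the generators of the following forms, where $w$ is non-constant and all coefficients are real.
\begin{itemize}
\item[I.] Simple exclusion: the only moves are $10\to01$ and $01\to10$.
\item[II.] $L=\Sigma(c_1N+c_2N\ot N+c_3E\ot F+c_4F\ot E)$.
\item[III.] Sites flip one at a time, site $n$ at rate $c_0+s_n(c_1s_{n-1}+c_2s_{n+1})$, where $s_n=2\eta_n-1$.
\item[IV.] $L=\Sigma(A)$, where $A\,vv=A\,ww=0$ and
\[
A\,vw=\alpha\,vv+\beta\,ww-\gamma\,vw,\qquad A\,wv=\alpha'vv+\beta'ww-\gamma\,wv,\qquad\alpha\beta=\alpha'\beta'.
\]
\item[V.] $L=\Sigma(c_1N+c_2N\ot N+N\ot A-A\ot N)$, where $A=c_3E+c_4F$.
\end{itemize}

\begin{theorem}\label{T:charge}
Let $L\neq0$ be a nearest-neighbour generator on $\{0,1\}^\Z$.
\begin{enumerate}
\item[(a)] If $L$ lies in one of the families I--IV, its space of charges is infinite dimensional.
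\item[(b)] If $L$ lies in V but not in I--IV, this space has dimension two or three. It is spanned by $L$, by $\Sigma(N-N\ot N)$, and by at most one further charge.
\item[(c)] If $L$ lies in none of I--V and is not one-sided, its only charges are the multiples of $L$.
\item[(d)] If $L$ is one-sided and has a charge $\Sigma([q_1,q_2])+\Sigma(A)$ with $A$ a two-site operator, then $L$ lies in one of I--IV.
\end{enumerate}
\end{theorem}

Every Hamiltonian arising from a regular $R$-matrix, of difference form or not, has a charge of the form in (d); see \cite{CL}.

\section{The models}\label{s:mod}

\subsection{Duality functions}
For a finite set $B\subset\Z$ put $w_B=\prod_{n\in B}w(\eta_n)$. These functions form a basis of the cylinder functions. In each of the families II--V, $Lw_B$ involves only sets $B'$ that are no more complex than $B$.
\begin{itemize}
\item In II, $|B'|=|B|$.
\item In III, with $w=(1,-1)^T$, $|B'|$ is $|B|$ or $|B|-2$.
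\item In IV, $B'$ consists of at most as many intervals as $B$.
\item In V, $B'$ consists of exactly as many intervals as $B$.
\end{itemize}
These are the product moment and alternating interval dualities of \cite{PPTWZ}, where the dualities of family I are also described.

All models of Theorem \ref{T:hecke} lie in I--IV. The models [DM], [RM] and [IF] lie in II. The models [AVM], [AAVM] and the symmetric [BVM] lie in III. The others, apart from [ASEP], lie in IV.

Family IV also contains idempotent models that violate (\ref{braid}). An example has $\mu_1=t\delta_{11}+(1-t)\delta_{00}$ and $\mu_2=l\delta_{10}+r\delta_{01}$, with $0<t<1$ and $l\ne r$. So condition (i) of Theorem \ref{T:conv} cannot be weakened to the existence of charges.

\subsection{A test for membership}\label{s:test}
Write $K=\sum_ia_i\ot b_i$ with as few terms as possible; their number is the \emph{rank} of $K$. For $g\in\g$ let $T^g=\sum_n[g_n,T]$. Put
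\[
\tilde K=\sum_{i,j}[a_i,a_j]\ot[b_i,b_j],\qquad(a\ot b)\circ(a'\ot b')=\langle b,a'\rangle\,a\ot b'.
\]
In the Pauli basis, $\circ$ is the matrix product and $\tilde K$ is a non-zero multiple of the cofactor matrix of $K$. We use four conditions.
\begin{itemize}
\item[(A)] $K^g=0$ and $[f,g]=0$ for some non-zero $g\in\g$; that is, $L$ has a charge of range one.
\item[(B)] $f=0$ and $K\circ\tilde K=\tilde K\circ K$.
\item[(C)] $K\in z^\perp\ot z^\perp$ and $f\in\R z$ for some non-zero $z\in\g$.
\item[(D)] $K=c\,p\ot p+p\ot p'-p'\ot p$ and $f\in\R p$ for some $p,p'\in\g$ with $p\neq0$, and some $c\in\R$.
\end{itemize}
Families I and II satisfy (A), with $g=Z$ and $g=H$ respectively. Family III satisfies (C) with $z=X$, and V satisfies (D) with $p=H$. In family IV,
\begin{equation}\label{IV}
2A=\gamma(H\ot H-I)+H\ot(\alpha E-\beta'F)+I\ot(\alpha E+\beta'F)+(\alpha'E-\beta F)\ot H+(\alpha'E+\beta F)\ot I .
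\end{equation}
The equation $\alpha\beta=\alpha'\beta'$ says that $\alpha E+\beta'F$ and $\alpha'E+\beta F$ are multiples of a single $z\in\mathrm{Span}(E,F)$. So IV satisfies (C).

As an example, take the contact process with positive infection and recovery rates. Here $K$ is symmetric of rank two with lower triangular factors, and $f$ is not lower triangular. This excludes (A), (C) and (D). Hence the contact process has no non-trivial charge of any range.

\subsection{Generators with exactly one long charge}\label{s:long}
Fix $j\ge1$, take $w=(1,-1)^T$, and let
\[
L^{(j)}=\Sigma\big(jN\ot N-(j+1)N+\varepsilon(N\ot E-E\ot N)\big).
\]
At $\varepsilon=0$, single sites flip at rate $\frac12$ and neighbouring pairs flip at rate $\frac j4$. All rates are positive, so $L^{(j)}$ is a generator for small $\varepsilon\ne0$. Section \ref{s:tri} shows that its charges are then spanned by
\[
L^{(j)},\qquad\Sigma(N-N\ot N),\qquad\Sigma(N\ot E^{\ot j}\ot N).
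\]
For $j=1$ there is a charge of range three and no longer one. For $j\ge2$ there is a charge of range $j+2$ and none of range three. Thus the all-or-nothing rule fails in both directions for two-state Markov generators.

\subsection{A one-sided example}
Let the only move be $11\to10$, at rate one. Then $K=\frac14Z\ot\sm{-1&2\\0&1}$ and $f=\frac12\sm{-1&1\\0&1}$, so (A), (C) and (D) fail. On three sites let
\[
J\phi=\eta_1\eta_3(2-\eta_2)\,\big(\phi(101)-\phi(001)\big).
\]
Then $(q_1+q_2)J=J(q_1+q_2)=0$, and $J$ commutes with $q_0$ and $q_3$. So $\Sigma(J)$ is a charge of range three. The hypothesis in Theorem \ref{T:charge}(c) therefore cannot be omitted.

\section{Linear algebra proofs}\label{s:proof}

\subsection{Proof of Theorem \ref{T:conv}}
Put $B_n=\sigma_n\sigma_{n+1}\sigma_n-\sigma_{n+1}\sigma_n\sigma_{n+1}$. The double commutator in (ii) equals $-2B_1$, so (ii) reads $B_1=W_1-W_2$.

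\emph{(iii) implies (i).} This is Baxterisation \cite{Jones}: take $R(u)=I+\phi(u)\sigma$, where $\phi'=1+\phi+Q\phi^2$ and $\phi(0)=0$.

\emph{(i) implies (ii).} This is also standard. Write $R=I+u\sigma+u^2R'+u^3R''+\cdots$. The coefficient of $uu'$ shows that $2R'-\sigma$ is scalar. After multiplying $R$ by a scalar series we have $R'=\sigma/2$. The coefficient of $u^2u'$ then gives (ii) with $W=3R''-\sigma/2$.

\emph{(ii) implies (iii).} We work on four sites. Put $\bar\sigma=I-\sigma$ and
\[
G=W_1-W_3=B_1+B_2,\qquad P=\sigma_1\sigma_3,\qquad\bar P=\bar\sigma_1\bar\sigma_3 .
\]
Idempotency gives $\sigma_nB_n\sigma_{n+1}=\sigma_{n+1}B_n\sigma_n=0$. Replacing $\sigma$ by $\bar\sigma$ only changes the sign of $B_n$. Since $\sigma_1$ and $\sigma_3$ commute, it follows that
\begin{equation}\label{PG}
PG\sigma_2=\sigma_2GP=0,\qquad\bar PG\bar\sigma_2=\bar\sigma_2G\bar P=0 .
\end{equation}
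Hence $PG^2\bar P=PG(\sigma_2+\bar\sigma_2)G\bar P=0$. On the other hand $G^2=W^2\ot I-2W\ot W+I\ot W^2$, so
\[
PG^2\bar P=-2(\sigma W\bar\sigma)\ot(\sigma W\bar\sigma).
\]
Thus $\sigma W\bar\sigma=0$, and likewise $\bar\sigma W\sigma=0$. So $W$ commutes with $\sigma$, and $G$ commutes with $P$.

Next, $B_1\sigma_1=\bar\sigma_2\sigma_1\sigma_2\sigma_1$ and $B_2\sigma_3=-\bar\sigma_2\sigma_3\sigma_2\sigma_3$. Therefore $GP=\bar\sigma_2(\sigma_1-\sigma_3)\sigma_2P$. By (\ref{PG}),
\[
PG^2P=PG(\sigma_1-\sigma_3)\sigma_2P=GP(\sigma_1-\sigma_3)\sigma_2P=0 .
\]
With $U=\sigma W$, this says $U^2\ot\sigma-2U\ot U+\sigma\ot U^2=0$. Let $\chi$ be any linear functional with $\chi(\sigma)=0$. Applying $\chi\ot\chi$ gives $\chi(U)=0$. Hence $\sigma W$ is a multiple of $\sigma$. In the same way $\bar\sigma W$ is a multiple of $\bar\sigma$. So $W=Q\sigma+cI$ for some scalars $Q,c$, which is (\ref{braid}). \qed

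\subsection{Proof of Theorem \ref{T:hecke}}
The first nine families satisfy (\ref{braid}), as verified in \cite{PPTWZ}. For [RM] and [IF] the operators $\sigma_1,\sigma_2$ commute, so (\ref{braid}) holds with $Q=0$. For the converse, assume (\ref{braid}) and use Proposition \ref{P:doob}.

\medskip\noindent\textbf{Rank one.} All rows of $\sigma$ equal a measure $\mu$, with left and right marginals $\mu',\mu''$. All rows of $\sigma_1\sigma_2\sigma_1$ equal $\mu\ot\mu''$, and all rows of $\sigma_2\sigma_1\sigma_2$ equal $\mu'\ot\mu$. The rows of $\sigma_1-\sigma_2$ are not all equal, so $Q=0$ and $\mu\ot\mu''=\mu'\ot\mu$. Summing over the third site gives $\mu=\mu'\ot\mu'$. This is [RM].

\medskip\noindent\textbf{Rank three.} Write $e=I-\sigma=U\Phi^T$ for two vectors $U,\Phi$ indexed by pairs. The matrix $e$ also satisfies (\ref{braid}). The rows of the common value of the two sides lie in $(\Phi\ot V)\cap(V\ot\Phi)$. This intersection is zero unless $\Phi$ is a multiple of a tensor square. As the entries of $\Phi$ sum to zero, that would make $\Phi$ proportional to $(1,-1,-1,1)$, which is impossible for a row of a rate matrix. Hence $e_1e_2e_1=Qe_1$ and $e_2e_1e_2=Qe_2$.

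Now regard $U$ and $\Phi$ as $2\times2$ matrices. For $g\in V$ we have $e_1(g\ot U)=U\ot(\Phi U)^Tg$ and $e_2(U\ot g)=U\Phi g\ot U$. So
\begin{equation}\label{TL}
(\Phi U)^TU\Phi=U\Phi(\Phi U)^T=QI .
\end{equation}

Suppose first that some $\mu_i$ has two atoms, of weights $p$ and $1-p$. Up to symmetry there are three supports.
\begin{itemize}
\item The support $\{10,01\}$ gives [ASEP].
\item For $\{11,00\}$, the first product in (\ref{TL}) is $\mathrm{diag}((1-p)^2,p^2)$. So $p=\frac12$, which is [DM].
\item For $\{11,10\}$, it is $(1-p)\sm{1-p\\-p}(1,-1)$. This has rank one, a contradiction.
\end{itemize}
Otherwise three states are absorbing and one state $ij$ is transient. Then $U$ is the matrix unit at $ij$ and $\Phi_{ij}=1$. The products in (\ref{TL}) have rank at most one, so they vanish. This says that $\Phi_{ii}$ times row $j$ of $\Phi$ is zero, and that $\Phi_{jj}$ times column $i$ is zero. Hence $i\ne j$, and at most one of $\Phi_{ii},\Phi_{jj},\Phi_{ji}$ is non-zero. The state $ij$ therefore has a single target, and we obtain [EM1] or [ASEP] with $rl=0$.

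\medskip\noindent\textbf{Rank two.} The image of $\sigma$ is spanned by the constants and $h(x,y)=h_1(x,y)$. We distinguish four cases.

\emph{Case 1: $h$ is affine in $(x,y)$ and depends on both variables.} Its maximum and minimum are attained only at two opposite corners of $\{0,1\}^2$. These corners carry $\mu_1$ and $\mu_2$, and we obtain [AVM] or [AAVM].

\emph{Case 2: $h$ depends on one variable, say $x$.} Then $\sigma$ keeps $x$ and resamples $y$ from a kernel $k(x,\cdot)$. On functions of the third site the two cubic terms in (\ref{braid}) agree, while $\sigma_1\neq\sigma_2$. So $Q=0$, and (\ref{braid}) becomes
\[
k(x,y)\,k^2(x,z)=k(x,y)\,k(y,z),
\]
where $k^2$ is the matrix square. If the rows of $k$ are equal, we have [IF]. If they differ, no row can have two positive entries, so $k$ is a permutation matrix. This gives [AVM] or [AAVM] with $rl=0$.

In the remaining cases $h$ has a non-zero $xy$ coefficient. The image of $\sigma$ is then spanned by $vv$ and $wu$, where $w,u$ are non-constant and $w-u$ is constant.

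\emph{Case 3: $u\ne w$.} A function in the images of both $\sigma_1$ and $\sigma_2$ has the form
\[
a(z)+b(z)w(x)u(y)=c(x)+d(x)w(y)u(z).
\]
Comparing coefficients of $y$ gives $b=\lambda u$ and $d=\lambda w$. Then $a(z)-c(x)=\lambda(w-u)\,w(x)u(z)$, so $\lambda=0$ and the function is constant. By (\ref{braid}), therefore, $\sigma_1\sigma_2\phi-Q\phi$ is constant for every $\phi$ in the image of $\sigma_1$.

Write $\sigma\phi=\mu(\phi)\,vv+\nu(\phi)\,wu$. Since $\nu(vv)=0$, we have $\nu(vu)=\nu(vw)$. Modulo constants,
\[
\sigma_1\sigma_2\,vvu=\nu(vw)\big(\mu(vw)\,vvu+\nu(vw)\,wuu\big).
\]
So $\nu(vw)=0$ and $Q=0$. The mirror argument gives $\nu(wv)=0$. Hence $\nu(uu)=\nu(ww)=\nu(wu)=1$. But then $\sigma_1\sigma_2\,wuu$ equals $\mu(ww)\,vvu+wuu$ modulo constants, a contradiction.

\emph{Case 4: $u=w$.} Write $\sigma\,vw=\alpha\,vv+\beta\,ww$ and $\sigma\,wv=\alpha'vv+\beta'ww$. Applying (\ref{braid}) to $vww$ and $wvv$ gives $Q=\alpha\beta=\alpha'\beta'$. Applying it to $vwv$ gives $(1-Q)\alpha+\beta\alpha'^2=(1-Q)\alpha'+\beta'\alpha^2$. Together with the analogous equation for $wvw$, this can be written as
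\[
(\alpha-\alpha')\,\Theta=(\beta-\beta')\,\Theta=0,\qquad\Theta=1-(\alpha+\alpha')(\beta+\beta').
\]

Suppose that $\alpha=\alpha'$ and $\beta=\beta'$. Then $\sigma\rho=\sigma=\rho\sigma$, so $h,\mu_1,\mu_2$ are reflection symmetric. Up to $\tau$, the possible pairs of supports are
\[
\{11,10,01\},\{00\};\qquad\{11,00\},\{10,01\};\qquad\{10,01\},\{00\};\qquad\{11\},\{00\}.
\]
They give [CSRWB], [ASRWPI], [ACRW] with $r=l$, and [BVM].

Otherwise $\Theta=0$. Rescale $w$ so that $\alpha+\alpha'=\beta+\beta'=1$. Then $\alpha\beta=\alpha'\beta'$ gives $\alpha+\beta=1$, and $g=v-w$ satisfies
\[
\sigma\,gg=0,\qquad\sigma\,gv=\alpha(vv-ww),\qquad\sigma\,vg=\beta(vv-ww).
\]
Suppose $g$ has no zero. Since $\mu_i(gg)=0$, each support contains one of $11,00$ and one of $10,01$. Then $h$ depends on one variable, a contradiction. So, up to $\tau$, $g(0)=0$ and $w=(-t,1)^T$. The displayed equations say that the first three columns of $\sigma$ are $0$, $\alpha(1-t,1,1,0)^T$ and $\beta(1-t,1,1,0)^T$. This is [ACRW]. \qed

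\subsection{Proof of Theorem \ref{T:charge}(a)}
In a suitable basis of $V$, a generator in I or II is $\Sigma(c\,e\ot e^T+c'e^T\ot e+\Delta Z\ot Z+hZ)$, where $e=\sm{0&1\\0&0}$. For $c=c'$ and generic parameters this is the XXZ chain, which has a charge of every range commuting with $\Sigma(Z)$ \cite{GM2}. Conjugation by $\exp(\lambda\sum_nnZ_n)$ with complex $\lambda$ extends this to generic $c,c'$. The charges of range at most $k$ form the kernel of a matrix that depends linearly on $L$. Its dimension is at least $k$ generically, and hence always.

Families III and IV satisfy (C). Let $p,p'$ be a basis of $z^\perp$. We claim that
\[
p\ot z^{\ot j}\ot p'-p'\ot z^{\ot j}\ot p
\]
is a charge for every $j\ge0$. For $(p,p',z)=(X,Y,Z)$ this is the standard free-fermion fact. The Jordan--Wigner transformation makes both operators translation-invariant quadratic forms, and the displayed one has a scalar symbol. Every non-nilpotent $z$ is conjugate over $\mathbb C$ to a multiple of $Z$. The nilpotent case follows by continuity. \qed

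\subsection{The use of positivity}
We record three facts about a generator $L=K+f$.
\begin{itemize}
\item[(M1)] In the basis $H,E,F$ we have $K_{FF}=0$ and $f_F+K_{FH}+K_{HF}=0$, because $L$ kills constants.
\item[(M2)] If $f\in\R E$, then $f=0$, there are no one-site flips, and $11\to00$ and $00\to11$ have equal rates. Indeed, the off-diagonal entries of $f$ are half-sums of the one-site flip rates, while those of $E$ have opposite signs. Also $2f_{11}=q_{11,11}-q_{00,00}$.
\item[(M3)] If the symmetric part of $K$ is $d\,z\ot z$ with $z\neq0$ nilpotent, then $d=0$. If $z_F\ne0$ this follows from (M1). Otherwise we may take $z=\sm{1&-1\\1&-1}$. The four two-site flip rates are entries of $K$. Those of $11\leftrightarrow00$ sum to $2d$, and those of $10\leftrightarrow01$ sum to $-2d$.
\end{itemize}

\begin{lemma}\label{L:pos}
A generator satisfying (A), (B) or (C) lies in one of I--IV. A generator satisfying (D) lies in one of I--V.
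\end{lemma}
\begin{proof}
For a suitable $w$, any non-zero element of $\g$ is a multiple of $H$, of $E$, or of $F+\lambda E$. The last case occurs when $v$ is not an eigenvector. We apply this to $g$, $z$ and $p$.

\emph{Condition (A).} If $g=H$, then $L$ lies in II. If $g=F+\lambda E$, then on a ring $L$ kills $\Sigma(g)1$ and $\Sigma(g)^21$. So it kills the particle number and its square. No move can then change the particle number, and $L$ lies in I. If $g=E$, then $f=0$ by (M2). As endomorphisms of $\g$, both $K$ and $\tilde K$ commute with the single Jordan block $\mathrm{ad}\,E$. So they commute with each other, and (B) holds.

\emph{Condition (C).} If $z=F+\lambda E$, then $z^\perp$ is spanned by $H$ and $F-\lambda E$, and (M1) puts $L$ in the form (\ref{IV}). So $L$ lies in IV. If $z=E$, then $f=0$ and $\tilde K\in\R\,z\ot z$, so (B) holds.

If $z=H$, then $K$ is a combination of $E\ot E$, $E\ot F$ and $F\ot E$. The off-diagonal entries of $E$ sum to zero. Hence the four two-site flip rates sum to zero, and all of them vanish. If $Z\notin z^\perp$, an element of $z^\perp$ is determined by its off-diagonal entries, so $K=0$ and $L$ lies in II. If $Z\in z^\perp$, then $z$ is orthogonal to $Z$ and $E$, so $z\in\R X$. Then $L$ has only one-site flips and is invariant under particle-hole exchange, so it lies in III.

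\emph{Condition (D).} If $p=H$, then $L$ lies in V. If $p=E$, then $f=0$ by (M2). If $p_F\ne0$, then (M1) gives $c=0$ and then $f=0$. In the last two cases $K\in z^\perp\ot z^\perp$ for some $z\neq0$, so (B) holds.

\emph{Condition (B).} By (M2) the only moves are hops, at rates $r,l$, and $11\leftrightarrow00$, at a common rate $s$. So
\[
4K=(r+l+2s)X\ot X+(r+l-2s)(Y\ot Y+Z\ot Z)-i(r-l)(X\ot Y-Y\ot X).
\]
This matrix commutes with its cofactor matrix exactly when $s(r-l)(r+l-2s)=0$. If $s=0$, then $L$ lies in I. If $r=l$, then (A) holds with $g=X$, which gives II. If $r+l=2s$, then (C) holds with $z=Z$, which gives IV.
\end{proof}

\subsection{Reduction to three sites}\label{s:red}
Define $\cL,\cR:\cO_k\to\cO_{k+1}$ by $\cL T=[K_0,T_1]$ and $\cR T=[T_1,K_k]$. Thus $\cL$ replaces the first factor $x$ by $\sum_ia_i\ot[b_i,x]$, and $\cR$ replaces the last factor $x$ by $\sum_i[x,a_i]\ot b_i$. These maps commute when $k\ge2$, and $\cL K=\cR K$.

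Let $J$ be a charge of range $k\geq2$, with components $T\in\cO_k$ and $T'\in\cO_{k-1}$. The two longest components of $[L,J]=0$ are
\begin{equation}\label{top}
(\cL-\cR)T=0,\qquad T^f+\partial T+(\cL-\cR)T'=0 .
\end{equation}
Here $\partial T$ is the $\cO_k$ component of $\sum_{j=1}^{k-1}[K_j,T_1]$. It is computed from
\begin{equation}\label{comm}
[a\ot b,x\ot y]=\langle b,y\rangle[a,x]\ot I+\langle a,x\rangle I\ot[b,y],\qquad a,b,x,y\in\g .
\end{equation}
Recall that the bracket identifies $\Lambda^2\g$ with $\g$, and that a plane $\p=z^\perp$ has $[\p,\p]=\R z$. Call $K$ \emph{planar} if $K\in\p\ot\p$ for some plane $\p$.

\begin{lemma}\label{L:desc}
Let $K$ have rank at least two.
\begin{enumerate}
\item[(i)] Suppose $T\in\cO_k$ with $k\ge2$, $x\in\cO_3$, and $(\cL-\cR)T=\cL^{k-2}x$. Then $T=\cL^{k-2}y$ for some $y\in\cO_2$ with $(\cL-\cR)y=x$.
\item[(ii)] Suppose $x,y\in\cO_2$ and $\cL x=\cR y$. If $K$ is planar, then $x,y\in\p\ot\p$. Otherwise $x=y\in\R K$.
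\end{enumerate}
\end{lemma}
\begin{proof}
No non-zero element of $\g$ commutes with two independent elements. So $\cL$ and $\cR$ are injective, and $\cR$ has a left inverse acting on the last two sites.

(i) Let $k\ge3$. Then $\cR T=\cL(T-\cL^{k-3}x)$. The last two of the $k+1$ sites are disjoint from the first two. Applying the left inverse of $\cR$ therefore gives $T=\cL u$ with $u\in\cO_{k-1}$. Cancelling $\cL$ gives $(\cL-\cR)u=\cL^{k-3}x$, and we use induction.

(ii) Let $\mathfrak a,\mathfrak b$ be the spans of the $a_i$ and of the $b_i$. By injectivity, $y=\sum a_i\ot m(b_i)$ and $x=\sum n(a_i)\ot b_i$ for linear maps $m,n$. The equation becomes $m(b)\wedge a=b\wedge n(a)$ for $a\in\mathfrak a$ and $b\in\mathfrak b$. So $m(b)\wedge b\wedge a=0$. If $\mathfrak a=\mathfrak b=\p$, then $m(b)\in\p$, and similarly $n(a)\in\p$. Otherwise $\mathfrak a+\R b=\g$ for generic $b$, so $m(b)\wedge b=0$ and $m$ is scalar. Then $y\in\R K$, and $\cL x=\cL y$ gives $x=y$.
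\end{proof}

From here to the end of Section \ref{s:tri} we assume that $L$ is not one-sided and that (A), (B) and (C) all fail. In particular $K\ne0$. We let $J$ be a charge not proportional to $L$, of range $k$, and prove:
\begin{equation}\label{goal}
\text{(D) holds, and the charges are spanned by $L$, $f\ot f$ and at most one more.}
\end{equation}
A generator in V is not one-sided and commutes with $\Sigma(H\ot H)$. So (\ref{goal}) and Lemma \ref{L:pos} give parts (b) and (c) of Theorem \ref{T:charge}.

Since (A) fails, $k\ge2$. For the same reason, if $k=2$ then $T\notin\R K$.

\medskip\noindent\textbf{The interaction $K$ is planar.} Suppose not. By (\ref{top}) and Lemma \ref{L:desc}, we have $k\ge3$ and, after scaling,
\[
T=\cL^{k-2}K=\sum a_{i_1}\ot[b_{i_1},a_{i_2}]\ot\cdots\ot[b_{i_{k-2}},a_{i_{k-1}}]\ot b_{i_{k-1}} .
\]
The Leibniz rule gives $T^f=\sum_{j=0}^{k-2}\cL^j\cR^{k-2-j}K^f$. Let $G,G'\in\g\ot I\ot\g$ be $\tilde K\circ K$ and $K\circ\tilde K$ with an identity inserted in the middle. We claim that
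\[
\partial T=\sum_{j=2}^{k-1}\cL^{j-2}\cR^{k-1-j}(c_jG-c_j'G'),
\]
where $c_2=c'_{k-1}=1$ and all other coefficients are $\frac12$.

To see this, use (\ref{comm}) to collect the terms with an identity at site $j$. In the term from $K_{j-1}$, site $j$ contributes $\langle b_i,[b_m,a_n]\rangle=\langle[b_i,b_m],a_n\rangle$, which is antisymmetric in $i,m$. If $j=2$, site $j-1$ carries $[a_i,a_m]$. If $j>2$, it carries $[a_i,[b,a_m]]$, whose antisymmetric part is $\frac12[b,[a_i,a_m]]$ by the Jacobi identity. The term from $K_j$ is the mirror image, with the opposite sign.

Modulo $(\cL-\cR)\cO_{k-1}$ we may replace each $\cR$ by $\cL$. So $T^f+\partial T$ is congruent to
\[
(k-1)\,\cL^{k-3}\big(\cL K^f+\tfrac12(G-G')\big).
\]
By (\ref{top}) and Lemma \ref{L:desc}(i), $\cL K^f+\frac12(G-G')=(\cL-\cR)y$ for some $y\in\cO_2$. Only $G$ and $G'$ have an identity in the middle, so $G=G'$. Then $\cL(y-K^f)=\cR y$, and Lemma \ref{L:desc}(ii) gives $K^f=0$. Thus (A) holds if $f\ne0$, and (B) holds if $f=0$. This is a contradiction.

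\subsection{Planar interactions of rank two}\label{s:plan}
Let $K\in\p\ot\p$ have rank two, with $\p=z^\perp$. Put $\zeta=\langle z,\cdot\rangle$, and put $\varphi(p)=\zeta([f,p])$ for $p\in\p$. Then $\varphi=0$ exactly when $\mathrm{ad}\,f$ preserves $\p$, that is, when $[f,z]\in\R z$. In this subsection we assume $\varphi\ne0$.

For a two-site tensor $S$, write $\zeta S$ and $S\zeta$ for its contractions with $\zeta$ at the first and second site, and similarly for $\varphi$. Fix $g_0$ with $\zeta(g_0)=1$. Then $p\mapsto[g_0,p]$ identifies $\p$ with $\g/\R z$, and under this identification
\begin{equation}\label{modz}
[g,p]\ \mathrm{mod}\ z\quad\text{corresponds to}\quad\zeta(g)\,p\qquad(g\in\g,\ p\in\p).
\end{equation}
By Lemma \ref{L:desc}, $T=\cL^{k-2}M$ with $0\ne M\in\p\ot\p$ and $\cL M=\cR M$.

\emph{Suppose $k\ge3$.} All interior factors of $T$ equal $z$, so $\partial T=0$. Apply the Leibniz rule to $T=[K_1,[K_2,\dots,M_{k-1}]]$. Modulo $(\cL-\cR)\cO_{k-1}$ it gives $T^f\equiv\cL^{k-3}\big((k-2)[K_1^f,M_2]+\cL M^f\big)$. By Lemma \ref{L:desc}(i) there is $y\in\cO_2$ with
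\begin{equation}\label{pl}
(k-2)[K_1^f,M_2]=\cL x-\cR y,\qquad x=y-M^f .
\end{equation}
Contracting the third site with $\zeta$ gives $x\zeta=0$, so $y\zeta=M\varphi$. Now contract the first site with $\zeta$. Since $[K_1,M_2]=[M_1,K_2]$, the left side becomes $(k-2)\cR(\varphi M)$. Hence $\zeta y=-(k-2)\varphi M$ and $\zeta x=-(k-1)\varphi M$.

Reducing the middle site of (\ref{pl}) modulo $z$ and using (\ref{modz}), we get
\[
(k-2)\,K\varphi\ot M+M\varphi\ot K=(k-1)\,K\ot\varphi M .
\]
Contracting the middle site with $\varphi$ gives $M\varphi\ot\varphi K=K\varphi\ot\varphi M$. Both $K\varphi$ and $\varphi K$ are non-zero, so $M\varphi=cK\varphi$ and $\varphi M=c\,\varphi K$ for a scalar $c$. Therefore
\[
K\varphi\ot\big((k-2)M+cK\big)=(k-1)c\,K\ot\varphi K .
\]
As $K$ has rank two, $c=0$. Then $M=0$, a contradiction.

\emph{So $k=2$.} Write $[p,p']=\omega(p,p')z$ on $\p$. In matrix form, $\cL M=\cR M$ reads $K\omega M=M\omega K$. The $2\times2$ matrices $K\omega$ and $M\omega$ are independent and commute, so their span contains the identity. Hence the span of $L$ and $J$ has a basis $\epsilon+f'$, $S+f''$. Here $\epsilon,S\in\p\ot\p$ are non-zero, $\epsilon$ is antisymmetric, $S$ is symmetric, and $f',f''\in\g$.

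These two operators commute. By (\ref{comm}), this gives
\[
S^{f'}=\epsilon^{f''},\qquad[f',f'']\in\R z .
\]
One side of the first equation is symmetric and the other is antisymmetric, so both vanish. Thus $f''\in\R z$. Since $\varphi\ne0$, we have $[f',z]\notin\R z$, and so $f''=0$.

The equation $S^{f'}=0$ shows that $\mathrm{ad}\,f'$ preserves the span of the factors of $S$. It does not preserve $\p$, so $S=\pm p\ot p$, and then $[f',p]=0$. Hence $0\neq f\in\R p$, condition (D) holds, and $J$ lies in the span of $L$ and $f\ot f$. This proves (\ref{goal}) when $\varphi\neq0$.

\subsection{Triangular generators}\label{s:tri}
Two cases remain. In the first, $K$ has rank two and $[f,z]\in\R z$. Since (C) fails, $z$ is then nilpotent and $f\in\p$. In the second, $K=\pm p\ot p$. Then $p_F=f_F=0$ by (M1), and $p$ is not nilpotent by (M3).

In both cases there is a basis of $V$ in which, with $\sH=\sm{1&0\\0&-1}$ and $\sE=\sm{0&1\\0&0}$,
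\[
K=a\,\sH\ot\sH+s(\sH\ot\sE+\sE\ot\sH)+b(\sH\ot\sE-\sE\ot\sH)+d\,\sE\ot\sE,\qquad f=h\sH+e\sE ,
\]
where $a,s,b,d,h,e$ are scalars. We have $h\ne0$ because (C) fails. In the second case we may take $s=b=d=0$, and then $ae\ne0$ because (A) fails.

Let $\p=\mathrm{Span}(\sH,\sE)$. Put $\cS_1=\p$, $\cS_k=\p\ot\sE^{\ot(k-2)}\ot\p$ and $\cS=\bigoplus_k\cS_k$. For $j\ge1$ and a function $\phi(x,y)$ on $\{\pm1\}^2$ let
\[
S_j(\phi)=\sum_n\phi(\sH_n,\sH_{n+j+1})\,\sE_{n+1}\cdots\sE_{n+j}.
\]
Also put $S_0(xy-1)=\Sigma(\sH\ot\sH)$. These operators and $\Sigma(\sH)$ span $\cS$, and
\[
L=\Sigma(a\,\sH\ot\sH+h\sH)+S_1\big(s(x+y)+b(x-y)+e\big)+S_2(d).
\]
Overlapping blocks of $\sE$'s have zero product, and non-adjacent blocks commute. This gives, for $i\geq1$ and $j\ge0$,
\begin{align}
[\Sigma(a\,\sH\ot\sH+h\sH),S_j(\phi)]&=2S_j\big((hj+a(x+y))\phi\big),\label{c1}\\
[S_i(\chi),S_j(\phi)]&=S_{i+j}\big(\phi(x,-1)\chi(1,y)+\chi(x,1)\phi(-1,y)\nonumber\\
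&\qquad\qquad-\chi(x,-1)\phi(1,y)-\phi(x,1)\chi(-1,y)\big).\label{c2}
\end{align}
In particular $[L,\cS]\subset\cS$.

\medskip\noindent\textbf{Every charge lies in $\cS$.} Suppose first that $K$ has rank two. Let $T\in\cO_k$ be the longest component of $J$ outside $\cS$. Then $(\cL-\cR)T\in\cS_{k+1}$. If $k\ge2$, then $\cS_{k+1}=\cL^{k-1}\cS_2$ by injectivity, and the two parts of Lemma \ref{L:desc} give $T\in\cS_k$. If $k=1$, then $K^T\in\p\ot\p$, so $\mathrm{ad}\,T$ preserves $\p$ and $T\in\p$. Both conclusions are contradictions.

For $L=\Sigma(a\,\sH\ot\sH+h\sH+e\sE)$ we argue as for the mixed-field Ising chain \cite{Chiba}. Expand $J$ in tensor words in $I,\sH,\sE$ and $\sF=\sE^T$. Call $I$, $\sF$ and an interior $\sH$ \emph{defects}, so that $\cS$ is spanned by the words without defects. The \emph{weight} of a defective word is twice its length, minus the number of its ends equal to $\sH$.

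Commutation with $L$ raises the weight by at most one, and does so in exactly two ways, both with non-zero coefficients. The left move changes an initial $\sH$ into $\sE$, or else prefixes an $\sH$. The right move is its mirror image. Each move is injective on words.

Among the defective words of maximal weight in $J$, choose one that maximises $2m-\iota$. Here $m$ is the position of the first defect, and $\iota$ is $1$ if the word begins with $\sH$ and $0$ otherwise. The left move increases $2m-\iota$, and the right move preserves it. So the result of the left move on the chosen word cannot be cancelled in $[L,J]$. Hence $J$ contains no defective word.

\medskip\noindent\textbf{The charges in $\cS$.} Since $h\ne0$, we may subtract a multiple of $L$ and assume that
\[
J=\sum_{j\ge0}S_j\big(\Xi_j\,xy+\Psi_j(x+y)+\Omega_j(x-y)+\Phi_j\big),
\]
where $\Phi_0=-\Xi_0$ and $\Psi_0=\Omega_0=0$. Form the polynomial $\Xi=\sum_j\Xi_jt^j$, and similarly $\Psi,\Omega,\Phi$. Put $D=t\,d/dt$ and $\Gamma=et+dt^2$.

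For $\chi=1$, $\chi=x+y$ and $\chi=x-y$, the function on the right of (\ref{c2}) is respectively
\[
-4\Psi_j-2\Xi_j(x+y),\qquad4(\Phi_j-\Xi_j\,xy),\qquad0 .
\]
Combining this with (\ref{c1}), we find that $[L,J]=0$ is equivalent to $\Omega=0$ and
\begin{equation}\label{ode}
\begin{aligned}
hD\Xi+2a\Psi-2st\,\Xi&=0,\\
hD\Psi+a(\Phi+\Xi)-\Gamma\,\Xi&=0,\\
hD\Phi+2(a-\Gamma)\Psi+2st\,\Phi&=0 .
\end{aligned}
\end{equation}
We show that a non-zero solution forces $s=\Gamma=0$, after a suitable replacement of $\sH$ by $\sH+\lambda\sE$.
\begin{itemize}
\item If $a=0$ and $s\ne0$, the leading coefficients of the three equations give in turn $\Xi=0$, $\Psi=0$ and $\Phi=0$.
\item If $a=s=0$, then $d=0$ by (M3). Replacing $\sH$ by $f/h$ gives $s=\Gamma=0$.
\item If $a\ne0$, replace $\sH$ by $\sH+(s/a)\sE$ to get $s=0$. A non-zero solution has $\Xi\ne0$, say monic of degree $n$. Suppose $\Gamma$ has leading term $ct^m$ with $c\neq0$, so that $m\ge1$. Then $\Psi=-hD\Xi/(2a)$, and $\Phi$ has leading term $(c/a)t^{n+m}$. The coefficient of $t^{n+m}$ in the third equation is $hc(2n+m)/a\ne0$. So $\Gamma=0$.
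\end{itemize}
When $s=\Gamma=0$, condition (D) holds with $p=\sH$, and (\ref{ode}) decouples in $j$. The term $j=0$ gives the charge $\sH\ot\sH$, which is proportional to $f\ot f$. For $j\ge1$ there is a non-zero solution exactly when $hj=\pm2a$. It is then a multiple of $S_j\big((1\mp x)(1\mp y)\big)$, and at most one $j$ qualifies. This proves (\ref{goal}), and with it parts (b) and (c). \qed

\medskip
The generator $L^{(j)}$ of Section \ref{s:long} has $\sH=H$, $\sE=E$, $a=j/4$, $h=\frac12$, $b=-\varepsilon/2$ and $s=\Gamma=0$. So $hj=2a$, and its charges are as stated there.

\subsection{Proof of Theorem \ref{T:charge}(d)}
Let $K=a\ot b$, $\p=\mathrm{Span}(a,b)$ and $z=[b,a]$, and define $\zeta,\varphi$ as in Section \ref{s:plan}. The charge has $T=a\ot z\ot b$ and $\partial T=0$. So (\ref{top}) reads
\begin{equation}\label{os}
[f,a]\ot z\ot b+a\ot[f,z]\ot b+a\ot z\ot[f,b]+(\cL-\cR)T'=0 .
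\end{equation}
Contracting the first site, and then the third site, with $\zeta$ gives
\[
\zeta T'=\varphi(a)\,b+\mu\,a,\qquad T'\zeta=-\varphi(b)\,a+\mu'b
\]
for some scalars $\mu,\mu'$. Reducing the middle site modulo $z$ and using (\ref{modz}) then gives
\[
2\varphi(b)\,a\ot a\ot b-2\varphi(a)\,a\ot b\ot b-\mu\,a\ot b\ot a-\mu'\,b\ot a\ot b=0 .
\]
So $\varphi=0$ and $T'\in\p\ot\p$. Hence $[f,z]=\lambda z$, where $\lambda$ is the trace of $\mathrm{ad}\,f$ on $\p$.

Finally, consider the coefficient of $a\ot z\ot b$ in (\ref{os}). The contributions of $\cL T'$ and $\cR T'$ cancel, and the other terms contribute $2\lambda$. Thus $[f,z]=0$, so (C) holds, and Lemma \ref{L:pos} applies. \qed

\end{document}
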